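# Random standard Young tableaux of arbitrary shape: Airy fluctuations and asymptotic independence along the arctic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniformly random standard Young tableau on a large deterministic diagram with $n$ boxes. The diagram is only assumed to have rows and columns of length $O(\sqrt n)$ and a limiting profile, which need not be smooth. To every regular point of the arctic curve we attach deterministic rows or columns of the tableau, and we prove that their lengths converge, at the scale $n^{1/6}$, to the Airy line ensemble in finite-dimensional distributions. The ensembles attached to distinct regular points are asymptotically independent. In particular, entries of the first row have Tracy–Widom fluctuations of order $n^{2/3}$. The contours needed for the asymptotic analysis are supplied by the maximum principle.

## 1. Introduction

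A standard Young tableau describes a way of building a Young diagram one box at a time. A uniformly random tableau is therefore a growth process conditioned on its final shape. On the macroscopic scale this process is deterministic. An *arctic curve* separates the space-time region where boxes are being added from the regions where nothing happens.

This article describes the fluctuations along that curve for a general final shape.

*The model.* Let $\lambda=\lambda^{(n)}$ be a partition of $n$, with transpose $\lambda'$, and set $N=\sqrt n$. Let $T$ be a uniformly random standard tableau of shape $\lambda$. We write $\lambda[k]$ for the diagram formed by the entries $1,\dots,k$.

The diagram $\lambda[k]$ has two other interpretations. It is a random irreducible component of the restriction to $S_k$ of the irreducible representation of $S_n$ indexed by $\lambda$, each isotypic component being weighted by its dimension. It is also the Robinson–Schensted shape of the first $k$ letters of a permutation chosen uniformly among those of shape $\lambda$.

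*Global regime.* Biane [Bi] proved that $\lambda[\lfloor tn\rfloor]$ has a limit shape, given by a free compression. Explicit or variational descriptions appear in [PR] for rectangles, in [AHRV] for staircases, and in [Su, BBFM]. The global fluctuations are Gaussian [Śn].

*Local regime: The bulk.* Gorin and Rahman [GR] found a determinantal structure for a continuous-time version of $T$. Borga, Boutillier, Féray and Méliot [BBFM] used it to obtain the bead process as the bulk limit when $\lambda$ is a dilation of a fixed diagram.

*Local regime: The edge for random shapes.* When $\lambda$ is itself random with the Plancherel distribution, the first rows have Tracy–Widom fluctuations [BDJ, BOO, Jo, Ok], and their evolution is governed by the extended Airy kernel [PS, BO]. See [Xu] for recent work on Jack deformations. These results average over the final shape.

*Local regime: The edge for deterministic shapes.* Marchal [Ma] related the boundary entries of a rectangular tableau to the Jacobi ensemble, and proved Tracy–Widom fluctuations along the side of a square. Entries located in a corner follow other laws [Ma, BMW, GR]. For lozenge tilings, Airy asymptotics are known in great generality [Pe, DM, AH]. Tableaux arise from tilings only after one side of the domain is sent to infinity with $\lambda$ fixed, a regime which these theorems do not cover. We know of no Tracy–Widom limit theorem for a nonrectangular deterministic shape, not even the staircase.

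*Local regime: Asymptotic independence.* Distinct spectral edges fluctuate independently for the GUE [Bo] and for complex correlated Wishart matrices [HHN]. For tableaux one may also compare edges at different times. We are not aware of an earlier result on this question for a deterministic shape.

*Main results.* The *particles* of a partition $\mu$ are the elements of
$$\mathcal P(\mu)=\{\mu_i-i+\tfrac12:\ i\ge1\}.$$
Its *holes* are the elements of $\mathcal H(\mu)=(\mathbb Z+\frac12)\setminus\mathcal P(\mu)$. Recall that $\mathcal P(\mu')=-\mathcal H(\mu)$. The following assumptions are in force throughout.

**Assumption 1.** The sequences $\lambda_1/N$ and $\lambda'_1/N$ are bounded.

**Assumption 2.** The measures $N^{-1}\sum_{l\in\mathcal P(\lambda)}\delta_{l/N}$ converge vaguely to a measure $\theta(s)\,ds$.

Thus $0\le\theta\le1$, with $\theta=1$ near $-\infty$ and $\theta=0$ near $+\infty$. Assumption 2 says that the rescaled boundary of $\lambda$ converges. Regular points of the arctic curve are introduced in Definition 2.1. Our results can be summarized as follows.

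**Theorem 1.** *Under Assumptions 1 and 2:*

(a) *Airy fluctuations: Each regular point determines a family of consecutive rows or columns, with deterministic indices. Their lengths in $\lambda[k]$, rescaled by $n^{1/6}$ in space and $n^{5/6}$ in $k$, converge to the parabolic Airy line ensemble in finite-dimensional distributions.*

(b) *Asymptotic independence: The limits at finitely many distinct regular points are independent, whether these points occur at the same time or not.*

(c) *First row: If $\lambda_1/N$ converges, there is an explicit $t_*\in(0,1]$ such that the first row of $\lambda[\lfloor tn\rfloor]$ has Tracy–Widom fluctuations for every $t<t_*$.*

If $\lambda$ is a dilation of a fixed diagram, all but finitely many points of the arctic curve are regular. For the staircase, $t_*=1$. We do not treat cusps, tangency points, or the first row at times $t\ge t_*$.

We now comment on the proofs.

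Part (a) rests on an idea that Hachem, Hardy and Najim [HHN, Section 4.4] developed for correlated Wishart matrices, and which they credit to Delvaux; see also [DK]. The real part of the phase in a double contour integral is a difference of logarithmic potentials. The maximum principle restricts where its level regions can end, and this yields descent contours without any formula for them. Here the particles of $\lambda$ replace the population eigenvalues. Both potentials now come from continuous measures, whose supports may touch, and we locate the contours by a counting argument on the real line (Proposition 4.4).

To identify the rows which reach a given edge, we need an analogue of the exact separation theorem of Bai and Silverstein [BS]. We derive it from the same contours (Proposition 4.7).

For part (b) we show, as in [Bo, HHN], that the off-diagonal blocks of the kernel are negligible. Contours attached to different points may cross. In [HHN] an integration by parts removes the resulting singularity, but that identity concerns a single time. We keep the residue instead, as is customary in bulk asymptotics [Pe], and show that it cancels the transition term of the kernel up to an exponentially small error.

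*Organization of the paper.* Section 2 defines regular points and the rows attached to them. Section 3 states parts (a), (b) and (c) precisely, as Theorem 2, Theorem 3 and Corollary 3.1, and gives applications. Theorems 2 and 3 are proved in Sections 4 and 5.

## 2. Arctic curve, regularity and extremal rows

### 2.1. The function attached to a diagram

Let $\alpha$ range over the contents of the boxes that can be added to $\lambda$, and $\beta$ over the contents of those that can be removed. By Kerov [Ke],
$$F_\lambda(z):=\frac{\prod_\alpha(z-\alpha)}{\prod_\beta(z-\beta)}=z-\sum_\beta\frac{\rho_\beta}{z-\beta},\qquad \rho_\beta>0,\quad\sum_\beta\rho_\beta=n .$$
Hence $F_n(z):=F_\lambda(Nz)/N$ equals $z-\int\rho_n(ds)/(z-s)$, where the $\rho_n$ are probability measures supported in a fixed compact set.

For $t\in(0,1)$ and $a\in\mathbb Z$, define
$$\varphi_{t,a}(z)=(1-t)^z\,\frac{\prod_{h\in\mathcal H(\lambda),\,h<a}(z-h)}{\prod_{l\in\mathcal P(\lambda),\,l>a}(z-l)} .$$
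Both products are finite. We have
$$\varphi_{t,a+1}(z)=(z-a-\tfrac12)\varphi_{t,a}(z),\qquad \frac{\varphi_{t,a}(z+\frac12)}{\varphi_{t,a}(z-\frac12)}=\frac{(1-t)F_\lambda(z)}{z-a}.\tag{2.1}$$
The first identity is immediate. For the second, note that the order of $\varphi_{t,a+1}(z+\frac12)/\varphi_{t,a}(z-\frac12)$ at an integer $j$ is
$$\mathbf 1\{j-\tfrac12\in\mathcal P(\lambda)\}-\mathbf 1\{j+\tfrac12\in\mathcal P(\lambda)\}.$$
This is $1$ if $j$ is an addable content, $-1$ if it is a removable content, and $0$ otherwise.

By (2.1) and Assumptions 1 and 2, $F_n$ converges on $\mathbb C\setminus\mathbb R$ to
$$F(z)=(z-b)\exp\left(\int_{-\infty}^b\frac{1-\theta(s)}{z-s}\,ds-\int_b^\infty\frac{\theta(s)}{z-s}\,ds\right),\tag{2.2}$$
where $b\in\mathbb R$ is arbitrary. It follows that $\rho_n$ converges weakly to a probability measure $\rho$, and that
$$F(z)=z-\int\frac{\rho(ds)}{z-s}.\tag{2.3}$$

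### 2.2. Regularity condition and its consequences

**Definition 2.1 (Regular point).** A real number $\mathfrak c$ is a *row point* if
$$\liminf_{n\to\infty}N^{-1}\operatorname{dist}(N\mathfrak c,\mathcal P(\lambda))>0 .$$
It is a *column point* if the same holds with $\mathcal H(\lambda)$ in place of $\mathcal P(\lambda)$. A row or column point is *regular* if $F''(\mathfrak c)\ne0$.

Every removable content lies between a hole and a particle. So in both cases $\rho_n$ vanishes near $\mathfrak c$, and $F_n\to F$ uniformly on a complex neighborhood of $\mathfrak c$. Since $F'(\mathfrak c)>1$ by (2.3), we may set
$$\mathfrak t=1-\frac1{F'(\mathfrak c)}\in(0,1),\qquad \mathfrak b=\mathfrak c-(1-\mathfrak t)F(\mathfrak c).$$
Then $\mathfrak c$ is a double root of $z-(1-\mathfrak t)F(z)=\mathfrak b$. The map $\mathfrak c\mapsto(\mathfrak t,\mathfrak b)$ is the usual parametrization of the arctic curve by a double critical point; compare [BBFM]. The proofs do not use this interpretation.

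At a row point, (2.2) with $b<\mathfrak c$ gives $F(\mathfrak c)>0$, so that $\mathfrak b<\mathfrak c$. Transposition replaces $F(z)$ by $-F(-z)$. A column point $\mathfrak c$ of $\lambda$ therefore gives a row point $-\mathfrak c$ of $\lambda'$, with the same $\mathfrak t$.

For dilations of a fixed diagram, $F$ is rational and all but finitely many real numbers are regular points.

**Lemma 2.2.** *Distinct regular points have distinct pairs $(\mathfrak t,\mathfrak b)$.*

*Proof.* Suppose that $\mathfrak c_1\neq\mathfrak c_2$ give the same pair. By (2.3), the three integrals
$$\int\frac{\rho(ds)}{(\mathfrak c_1-s)^2},\qquad\int\frac{\rho(ds)}{(\mathfrak c_2-s)^2},\qquad\int\frac{\rho(ds)}{(\mathfrak c_1-s)(\mathfrak c_2-s)}$$
all equal $\mathfrak t/(1-\mathfrak t)$. Hence $\int\big((\mathfrak c_1-s)^{-1}-(\mathfrak c_2-s)^{-1}\big)^2\rho(ds)=0$, which is impossible. $\square$

**Proposition 2.3 (The first row).** *Assume that $\lambda_1/N\to\omega$, and set $t_*=1-1/F'(\omega+)\in(0,1]$. For each $\mathfrak t\in(0,t_*)$ there is a unique $\mathfrak c>\omega$ with $(1-\mathfrak t)F'(\mathfrak c)=1$. It is a regular row point, and $F''(\mathfrak c)<0$.*

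*Proof.* Every $\mathfrak c>\omega$ is a row point, and $\rho$ is supported in $(-\infty,\omega]$. By (2.3), $F''<0$ on $(\omega,\infty)$, and $F'$ decreases there from $F'(\omega+)$ to $1$. $\square$

### 2.3. Extremal rows and local coordinates

Let $\mathfrak c$ be a regular row point, and let $\mathfrak t_n\to\mathfrak t$ be any sequence. By Hurwitz's theorem, for large $n$ the equation $(1-\mathfrak t_n)F_n'(z)=1$ has a unique solution $\mathfrak c_n$ near $\mathfrak c$. This solution is real and tends to $\mathfrak c$. Set
$$\mathfrak v_n=F_n(\mathfrak c_n),\qquad \mathfrak b_n=\mathfrak c_n-(1-\mathfrak t_n)\mathfrak v_n,\qquad \sigma_n=(1-\mathfrak t_n)\Big(-\tfrac12\,\mathfrak v_n^2F_n''(\mathfrak c_n)\Big)^{1/3},$$
using the real cube root. These quantities converge to $\mathfrak v>0$, $\mathfrak b$ and $\sigma\neq0$.

The local coordinates of a time $t$ and a position $x$ are
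$$\tau(t)=\frac{\mathfrak v_n(t-\mathfrak t_n)N^{1/3}}{2\sigma_n^2},\qquad \xi(t,x)=\frac{x-N\mathfrak b_n-N\mathfrak v_n(t-\mathfrak t_n)}{\sigma_nN^{1/3}}.\tag{2.4}$$
Let $r_n$ be the number of particles of $\lambda$ to the right of $N\mathfrak c$. The *extremal rows* are the rows with indices
$$\iota(i)=\begin{cases}r_n+i,&\sigma>0,\\ r_n+1-i,&\sigma<0,\end{cases}\qquad i=1,2,\dots$$
Their rescaled lengths are
$$X_i(k)=\xi\big(k/n,\ \lambda[k]_{\iota(i)}-\iota(i)\big).$$
We shall see that $r_n\to\infty$ when $\sigma<0$, so each $X_i$ is defined for large $n$. In the setting of Proposition 2.3 we have $r_n=0$ and $\iota(i)=i$.

For a regular column point $\mathfrak c$, we define $\tau$ and the $X_i$ by applying this construction to the transposed tableau and the row point $-\mathfrak c$.

## 3. Fluctuations along the arctic curve

### 3.1. Airy fluctuations at regular points

Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble [PS, CH]. At any finite set of times, the points $(\tau,\mathcal A_i(\tau)-\tau^2)$ form a determinantal process with kernel
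$$\mathbf K(\tau,\xi;\tau',\xi')=\frac1{(2\pi i)^2}\iint\frac{e^{Z^3/3-\tau Z^2-\xi Z}}{e^{W^3/3-\tau'W^2-\xi'W}}\frac{dZ\,dW}{Z-W}-\frac{\mathbf 1_{\tau<\tau'}}{2\pi i}\int_{i\mathbb R}e^{(\tau'-\tau)Z^2-(\xi-\xi')Z}\,dZ .$$
In the double integral, $Z$ runs over $\mathcal C=1+e^{\pm i\pi/3}\mathbb R_+$ and $W$ runs over $-\mathcal C$. All three contours are oriented upward. Shifting $Z$ by $\tau$ and $W$ by $\tau'$ gives the usual extended Airy kernel, up to conjugation. We write $\chi=\mathcal A_1(0)$, which has the GUE Tracy–Widom distribution.

**Theorem 2.** *Let $\mathfrak c$ be a regular point. Let $k_1,\dots,k_m$ be integers depending on $n$ such that $\tau(k_j/n)\to\tau_j$, where $\tau_1<\dots<\tau_m$. Then, for every $I\geq1$,*
$$\big(X_i(k_j)\big)_{i\le I,\,j\le m}\ \xrightarrow{\ \mathcal D\ }\ \big(\mathcal A_i(\tau_j)-\tau_j^2\big)_{i\le I,\,j\le m}.$$

### 3.2. Asymptotic independence

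**Theorem 3.** *Consider finitely many distinct regular points, of either type, and choose for each of them integers as in Theorem 2. Then the corresponding vectors converge jointly in distribution, and their limits are independent.*

### 3.3. Application: The first row and monotone subsequences

**Corollary 3.1.** *In the setting of Proposition 2.3, let $\mathfrak t_n\to\mathfrak t\in(0,t_*)$. Then*
$$\frac{\lambda[\lfloor n\mathfrak t_n\rfloor]_1-N\mathfrak b_n}{\sigma\,n^{1/6}}\xrightarrow{\ \mathcal D\ }\chi,\qquad \frac{\mathfrak v\,\big(n\mathfrak t_n-T(1,\lfloor N\mathfrak b_n\rfloor)\big)}{\sigma\,n^{2/3}}\xrightarrow{\ \mathcal D\ }\chi .$$

*Proof.* The first claim is Theorem 2 with $\tau_1=0$. For the second, fix $s\in\mathbb R$ and take
$$j=\lfloor N\mathfrak b_n\rfloor,\qquad k=\lfloor n\mathfrak t_n-s\sigma n^{2/3}/\mathfrak v\rfloor .$$
Then $\tau(k/n)\to0$ and $\xi(k/n,j)\to s$. Since $T(1,j)\le k$ if and only if $\lambda[k]_1\ge j$, we get $\mathbb P(T(1,j)\le k)\to\mathbb P(\chi\ge s)$. $\square$

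**Corollary 3.2.** *Assume that $\lambda_1/N$ and $\lambda_1'/N$ converge, and let $t_*,t_*'$ be the thresholds of $\lambda,\lambda'$. Choose a permutation uniformly among those of Robinson–Schensted shape $\lambda$. Consider the lengths of the longest increasing subsequences of its prefixes of sizes $\lfloor tn\rfloor$, for finitely many distinct $t\in(0,t_*)$. Consider likewise the longest decreasing subsequences, for finitely many distinct $t\in(0,t_*')$. Centered and scaled as in Corollary 3.1, all these lengths converge jointly to independent copies of $\chi$.*

*Proof.* The recording tableau is uniform. By Schensted's theorem the lengths in question are $\lambda[k]_1$ and $\lambda[k]'_1$, so Theorem 3 applies. $\square$

**Example 3.3.** For the staircase $\lambda=(m-1,\dots,1)$ we have $F(z)=\sqrt{z^2-2}$ and $t_*=1$. Moreover $F_n-F=O(1/N)$ away from $[-\sqrt2,\sqrt2]$. Hence, for every $t\in(0,1)$,
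$$\frac{\lambda[\lfloor tn\rfloor]_1-m\sqrt{t(2-t)}}{(m/2)^{1/3}(1-t)^{2/3}\,(t(2-t))^{1/6}}\xrightarrow{\ \mathcal D\ }\chi .$$
For the $m\times m$ square, $F(z)=z-1/z$ and $t_*=1/2$. The centering is $2m\sqrt{t(1-t)}$ and the scale is $m^{1/3}(1-2t)^{2/3}(t(1-t))^{1/6}$. This is the case considered in [Ma].

## 4. Proof of Theorem 2: Airy fluctuations

### 4.1. Outline of the proof

*Step 1 (preparation).* We pass to continuous time, where the particles form a determinantal process (Section 4.2).

*Step 2 (contours).* We obtain descent contours from the maximum principle (Section 4.3).

*Step 3 (asymptotic analysis).* These contours give the limit of the kernel (Section 4.4) and the number of particles beyond the edge (Section 4.5). We combine the two and return to discrete time in Section 4.6.

By transposition it suffices to treat a row point.

### 4.2. The kernel and its properties

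Take $n$ independent uniform variables on $[0,1]$, independent of $T$. Let $\nu(t)$ count those not exceeding $t$, and put $\lambda(t)=\lambda[\nu(t)]$.

For $x,y\in\mathbb Z+\frac12$ and $t,t'\in(0,1)$, let $\vartheta=(1-t)/(1-t')$. By (2.1),
$$H(z):=\frac{\varphi_{t,x-1/2}(z)}{\varphi_{t',y+1/2}(z)}=\begin{cases}\vartheta^z\prod_{y<u<x}(z-u),&x>y,\\[2pt] \vartheta^z\prod_{x\le u\le y}(z-u)^{-1},&x\le y,\end{cases}\tag{4.1}$$
where $u$ runs over $\mathbb Z+\frac12$. Closed contours are oriented counterclockwise.

The next formula belongs to the family of kernels in [Pe, GR, GP]. We derive it in the form that we need.

**Proposition 4.1.** *For $0<t_1<\dots<t_m<1$, the set of pairs $(t_j,x)$ with $x\in\mathcal P(\lambda(t_j))$ is determinantal with kernel*
$$K(t,x;t',y)=\frac1{(2\pi i)^2}\oint dz\oint dw\ \frac{\varphi_{t,x-1/2}(z)}{\varphi_{t',y+1/2}(w)}\frac1{w-z}-\frac{\mathbf 1_{t<t'}}{2\pi i}\oint H(z)\,dz.\tag{4.2}$$
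*The contours are large circles, and the $w$-circle surrounds the $z$-circle.*

*Proof.* Fix $d\ge\lambda'_1$ so large that the sites under consideration exceed $-d$. Translate positions by $d-\frac12$. The first $d$ particles then lie in $\mathbb Z_{\ge0}$. Denote them by $u^j$ at time $t_j$, and by $l_1,\dots,l_d$ at time $1$. Write $(z)_u=z(z-1)\cdots(z-u+1)$, and for $s\ne0$ set
$$B_s(v,u)=\binom vu s^u(1-s)^{v-u}.$$
These triangular matrices satisfy $B_sB_{s'}=B_{ss'}$ and $\sum_uB_s(v,u)(u)_j=s^j(v)_j$. In particular they act bijectively on polynomials of degree less than $d$.

Let $f^{\mu/\eta}$ be the number of standard tableaux of skew shape $\mu/\eta$. Put $t_0=0$, $t_{m+1}=1$, $\mu^0=\varnothing$ and $\mu^{m+1}=\lambda$. The probability that $\lambda(t_j)=\mu^j$ for all $j$ is proportional to
$$\prod_{j=0}^m\frac{f^{\mu^{j+1}/\mu^j}\,(t_{j+1}-t_j)^{|\mu^{j+1}/\mu^j|}}{|\mu^{j+1}/\mu^j|!}.$$
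We use Aitken's formula $f^{\mu/\eta}/|\mu/\eta|!=\det[1/(\mu_i-i-\eta_j+j)!]$ [St, Corollary 7.16.3] and the identity
$$\frac{(t'-t)^{v-u}}{(v-u)!}=B_{t/t'}(v,u)\,\frac{t'^{\,v}/v!}{t^u/u!}.$$
They show that the probability is proportional to
$$\det[p_a(u^1_b)]_{a,b}\ \prod_{j=1}^m\det\big[B_{t_j/t_{j+1}}(u^{j+1}_a,u^j_b)\big]_{a,b},\qquad u^{m+1}=l,$$
for any basis $(p_a)$ of the polynomials of degree less than $d$.

Let $L_1,\dots,L_d$ be the Lagrange polynomials of the nodes $l_1,\dots,l_d$, and choose $p_a=B_{1/t_1}L_a$. Then $(B_{t_1}p_a)(l_b)=\delta_{ab}$. The Eynard–Mehta theorem [BR, Theorem 1.4] states that, under this biorthogonality, such a product of determinants defines a determinantal process with kernel
$$\sum_{a=1}^dB_t(l_a,u)\,(B_{1/t'}L_a)(v)-\mathbf 1_{t<t'}B_{t/t'}(v,u).$$
With $c(t,u)=(t/(1-t))^u/u!$, a residue computation gives
$$B_t(l,u)=c(t,u)(1-t)^l(l)_u,\qquad (B_{1/t'}L_a)(v)=\frac1{c(t',v)}\frac1{2\pi i}\oint\frac{L_a(w)\,dw}{(1-t')^w(w)_{v+1}},$$
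$$B_{t/t'}(v,u)=\frac{c(t,u)}{c(t',v)}\frac1{2\pi i}\oint\frac{\vartheta^z(z)_u}{(z)_{v+1}}\,dz .$$
Finally, let $Q(z)=\prod_a(z-l_a)$. Then $L_a(w)$ is the residue of $Q(w)/(Q(z)(w-z))$ at $z=l_a$. After translating back, $(1-t)^z(z)_u/Q(z)$ becomes $\varphi_{t,x-1/2}$, up to a factor depending only on $t$. This gives (4.2) up to conjugation. $\square$

**Lemma 4.2.** *Let $\varphi^*$ and $K^*$ denote the objects attached to $\lambda'$. Then*
$$\varphi_{t,a}(z)=\frac{(-1)^a}{\varphi^*_{t,-a}(-z)},\qquad \mathbf 1_{(t,x)=(t',y)}-K(t,x;t',y)=(-1)^{x-y}K^*(t',-y;t,-x).$$

*Proof.* The first identity follows from $\mathcal P(\lambda')=-\mathcal H(\lambda)$, since the number of holes below $a$ minus the number of particles above $a$ equals $a$.

For the second, move the $w$-circle inside the $z$-circle. This produces the term $(2\pi i)^{-1}\oint H$, which equals $\mathbf 1_{x=y}$ when $t=t'$. The left-hand side thus becomes the double integral with kernel $1/(z-w)$ and $w$ inside, minus $\mathbf 1_{t>t'}(2\pi i)^{-1}\oint H$. Now substitute $(z,w)\mapsto(-w,-z)$ and use the first identity. $\square$

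### 4.3. Descent contours from the maximum principle

Fix a regular row point $\mathfrak c$. A *window* is a set of pairs $(t,a)$ whose coordinates (2.4) stay in a fixed compact set. All estimates below are uniform on windows. Put
$$\ell_n=\mathfrak c_n-\mathfrak b_n,\qquad\kappa_n=\sigma_n/\ell_n,\qquad \psi_{t,a}(z)=\frac{\varphi_{t,a}(Nz)}{\varphi_{t,a}(N\mathfrak c_n)} .$$
Then $\ell_n\to\mathfrak c-\mathfrak b>0$, and $\kappa_n$ tends to a limit $\kappa$ with the sign of $\sigma$. We use the local variable $Z$ defined by
$$z=\mathfrak c_n-\frac{Z}{\kappa_nN^{1/3}}.\tag{4.3}$$

**Lemma 4.3.** *For $z$ in a fixed neighborhood of $\mathfrak c$, and with $(\tau,\xi)$ the coordinates of $(t,a)$,*
$$\log\psi_{t,a}(z)=Z^3/3-\tau Z^2-\xi Z+O\big(N^{-1/3}(1+|Z|)^4\big).$$

*Proof.* The function $\psi_{t,a}$ has $O(N)$ zeros and poles, all at a distance bounded below from $\mathfrak c$. Hence $f=N^{-1}\log\psi_{t,a}$ is holomorphic near $\mathfrak c$, with uniformly bounded derivatives. By (2.1),
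$$\log\frac{(1-t)F_n(z)}{z-a/N}=\int_{-1/2}^{1/2}f'(z+s/N)\,ds=f'(z)+O(N^{-2}).$$

Write $\zeta=z-\mathfrak c_n$, $1-t=(1-\mathfrak t_n)(1-\varepsilon)$ and $a/N=\mathfrak b_n+\ell_n\varepsilon+\delta$. By (2.4),
$$\varepsilon=2\ell_n\kappa_n^2\tau N^{-1/3},\qquad\delta=\ell_n\kappa_n\xi N^{-2/3}.$$
The definitions of $\mathfrak c_n$ and $\sigma_n$ give
$$(1-\mathfrak t_n)F_n(z)=\ell_n+\zeta-\ell_n\kappa_n^3\zeta^2+O(|\zeta|^3).$$
Since $z-a/N=\ell_n(1-\varepsilon)+\zeta-\delta$, we obtain
$$f'(z)=\frac{\delta-\varepsilon\zeta}{\ell_n}-\kappa_n^3\zeta^2+O\big((|\zeta|+N^{-1/3})^3\big).$$
Integrate from $\mathfrak c_n$ and multiply by $N$. $\square$

The global behavior of $N^{-1}\log|\psi_{t,a}|$ is described by
$$U(z)=\log(1-\mathfrak t)\operatorname{Re}z+\int_{-\infty}^{\mathfrak b}(1-\theta(s))\log|z-s|\,ds-\int_{\mathfrak b}^\infty\theta(s)\log|z-s|\,ds-U_0,$$
where the constant $U_0$ is chosen so that $U(\mathfrak c)=0$. Both densities are bounded and compactly supported. Therefore:

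- $U$ is continuous on $\mathbb C$, and $U(\bar z)=U(z)$;
- $U$ is superharmonic outside $(-\infty,\mathfrak b]$;
- $U$ is subharmonic outside $[\mathfrak b,\infty)$.

By (2.2), near $\mathfrak c$ the function $U$ is the real part of a primitive of $\log\big((1-\mathfrak t)F(z)/(z-\mathfrak b)\big)$. Consequently
$$U(z)=-\tfrac13\kappa^3\operatorname{Re}(z-\mathfrak c)^3+O(|z-\mathfrak c|^4).\tag{4.4}$$

By a *path* we mean a polygonal line which starts at $\mathfrak c$, ends at another real point, and otherwise lies in the open upper half-plane. It is *negative* if $U<0$ on it except at $\mathfrak c$, and *positive* if $U>0$ on it except at $\mathfrak c$.

**Proposition 4.4.** *For every large $R$ there exist:*

- *a negative path $\gamma_+$ ending at $R$;*
- *a positive path $\gamma$ ending at $-R$;*
- *a negative path $\gamma_-$ ending at a point $q\in(-R,\mathfrak b)$.*

*Their initial directions are respectively $\frac\pi{12},\frac\pi3,\frac{2\pi}3$ if $\kappa>0$, and $\frac\pi3,\frac{2\pi}3,\frac{11\pi}{12}$ if $\kappa<0$.*

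*Proof.* We first determine where a component of $\{U<0\}$ or $\{U>0\}$ must meet the real line.

We have $U(z)=\log(1-\mathfrak t)\operatorname{Re}z+O(\log|z|)$ at infinity, and the horizontal derivative of $U$ tends to $\log(1-\mathfrak t)<0$. So for large $R$:

- $U<0$ on the half-strip $\{\operatorname{Re}z\ge R,\ |\operatorname{Im}z|\le R\}$;
- $U>0$ on the opposite half-strip;
- $U$ decreases along every horizontal line with $|\operatorname{Im}z|\ge R$.

Let $D$ be a component of $\{U<0\}$. If $D$ is unbounded, it contains a point of the right half-strip or a point with $|\operatorname{Im}z|>R$. In the second case we can move far to the right and then vertically into that half-strip without leaving $D$. Thus $R\in D$.

If $D$ is bounded, then $U=0$ on $\partial D$. By the minimum principle, $U$ cannot be superharmonic on $D$, so $D$ meets $(-\infty,\mathfrak b]$. As $D$ is open, it meets $(-R,\mathfrak b)$.

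In the same way, using the maximum principle, every component of $\{U>0\}$ contains $-R$ or meets $(\mathfrak b,R)\setminus\{\mathfrak c\}$.

Next, draw four short segments from $\mathfrak c$ in the directions $\frac\pi{12},\frac\pi3,\frac{2\pi}3,\frac{11\pi}{12}$. By (4.4), the signs of $U$ on them are $-,+,-,+$ if $\kappa>0$, and $+,-,+,-$ if $\kappa<0$. Extend each segment, within its component, to one of the real points just found. Reflect the parts lying in the lower half-plane and push the result slightly upward. This gives four paths of alternating signs.

Order $\mathbb R\setminus\{\mathfrak c\}$ by starting at $\mathfrak c$, moving right, passing through infinity, and returning to $\mathfrak c$ from the left. We claim that the four endpoints are increasing in this order.

Indeed, consider two consecutive paths, with endpoints $e$ and $e'$. They meet only at $\mathfrak c$. The first path and its reflection form a closed curve. Its winding number takes different values on the two arcs into which $\mathfrak c$ and $e$ cut $\mathbb R\cup\{\infty\}$. The second path avoids this curve after leaving $\mathfrak c$, and near $\mathfrak c$ it can be joined, off the curve, to the real points just left of $\mathfrak c$. So $e'$ lies on the same arc as these points, that is, after $e$.

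In this order, the possible endpoints form five zones, each reserved for one sign:

| Zone | $(\mathfrak c,R)$ | $\{R\}$ | $\{-R\}$ | $(-R,\mathfrak b)$ | $(\mathfrak b,\mathfrak c)$ |
|---|---|---|---|---|---|
| Sign | $+$ | $-$ | $+$ | $-$ | $+$ |

Four increasing endpoints of alternating signs must occupy the last four zones if $\kappa>0$, and the first four if $\kappa<0$. In both cases the three middle zones provide the required paths. $\square$

We now turn the paths into contours. Let $\mathcal D$ be the open disc with center $\mathfrak c$ and a small radius $\eta$. We take $\eta$ so small that:

- $\overline{\mathcal D}$ lies to the right of $\mathfrak b$, and $N\overline{\mathcal D}$ stays at a distance of order $N$ from $\mathcal P(\lambda)$;
- the paths meet $\overline{\mathcal D}$ only along their initial segments;
- on $\partial\mathcal D$, the function $U$ has the sign of the cubic term in (4.4) at all angles within $\pi/12$ of a multiple of $\pi/3$.

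Join $\gamma_+$, $\gamma$ and $\gamma_-$ to their reflections, and modify the three closed curves in $\overline{\mathcal D}$ as follows.

- The curve with direction $\frac\pi{12}$ or $\frac{11\pi}{12}$ follows the short arc of $\partial\mathcal D$ instead of entering $\mathcal D$.
- The other negative curve crosses $\mathcal D$ along the wedge $Z\in\mathcal C$.
- The positive curve crosses $\mathcal D$ along the wedge $Z\in-\mathcal C$.

The wedges are attached to the rest of the curves by arcs of $\partial\mathcal D$ of length $o(1)$. Call the resulting contours $\Gamma_+$, $\Theta$ and $\Gamma_-$, and let $\Gamma=\Gamma_-\cup\Gamma_+$.

**Proposition 4.5.** *If $\eta$ is small enough, there are $c,C>0$ such that, for large $n$ and $\psi=\psi_{t,a}$ in the window:*

(1) *$\Gamma_-$ winds once around the poles of $\psi$ to the left of $\mathfrak c$, and $\Gamma_+$ winds once around those to the right. Neither winds around any other pole, or around a point of $\Theta$.*

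(2) *$\Theta$ winds once around every zero of $\psi$ and every point of $\Gamma_-$. It does not wind around $\Gamma_+$. Moreover $\operatorname{dist}(\Gamma,\Theta)\ge|\kappa_n|^{-1}N^{-1/3}$.*

(3) *$|\psi|\le e^{-cN}$ on $\Gamma\setminus\mathcal D$, and $|1/\psi|\le e^{-cN}$ on $\Theta\setminus\mathcal D$.*

(4) *$|\psi|\le Ce^{-c|Z|^3}$ on $\Gamma\cap\mathcal D$, and $|1/\psi|\le Ce^{-c|Z|^3}$ on $\Theta\cap\mathcal D$.*

*Proof.* Each of the three contours crosses the real line twice, and winds once around the real points between its crossings. The three crossings in $\overline{\mathcal D}$ occur in the order $\Gamma_-,\Theta,\Gamma_+$.

Outside $\mathcal D$, the contours $\Gamma$ and $\Theta$ stay in disjoint compact sets, on which $U<0$ and $U>0$ respectively. Inside $\mathcal D$, the wedges are at distance $2|\kappa_n|^{-1}N^{-1/3}$. The zeros of $\psi$ lie in $(-R,\mathfrak b+o(1))$, and its poles lie in $(\mathfrak b-o(1),R)\setminus\overline{\mathcal D}$. This proves (1) and (2).

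By Assumption 2, $N^{-1}\log|\psi|\to U$ uniformly on compact sets that stay away from the zeros and poles. Outside $\mathcal D$, the contours meet the real line only at $\pm R$, at one of $\mathfrak c\pm\eta$, and at $q$. So (3) holds except possibly near $q$.

Near $q$ there are no poles, and only an upper bound is needed. Bound each term $\log|z-h/N|$ above by $\log\max(|z-h/N|,\epsilon)$. The resulting sums converge uniformly, and the truncation changes the limiting potential by at most $2\epsilon$. Hence $N^{-1}\log|\psi|\le U+o(1)$ uniformly near $q$, which completes (3).

Finally, in $\mathcal D$ the error term of Lemma 4.3 is $O(\eta(1+|Z|)^3)$, while $\operatorname{Re}Z^3=-|Z|^3+O(|Z|^2)$ on $\mathcal C$. This gives (4) for small $\eta$. $\square$

### 4.4. Asymptotic analysis of the kernel

We use the conjugated kernel
$$\widehat K(t,x;t',y)=\frac{\varphi_{t',y-1/2}(N\mathfrak c_n)}{\varphi_{t,x-1/2}(N\mathfrak c_n)}\,K(t,x;t',y).$$

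**Proposition 4.6.** *Let $\tau(t)\to\tau$ and $\tau(t')\to\tau'$, where either $t=t'$ or $\tau\ne\tau'$. Then, uniformly for bounded $\xi=\xi(t,x)$ and $\xi'=\xi(t',y)$,*
$$|\sigma_n|N^{1/3}\widehat K(t,x;t',y)=\mathbf K(\tau,\xi;\tau',\xi')+o(1).$$

*Proof.* Write $\psi=\psi_{t,x-1/2}$ and $\tilde\psi=\psi_{t',y+1/2}$. In (4.2), deform the $z$-circle to $N\Gamma$, and then the $w$-circle to $N\Theta$. The pole $w=z$ is crossed only for $z\in N\Gamma_+$. Its contribution is $\oint_{N\Gamma_+}H=0$, because the poles of $H$ lie in $[x,y]$.

If $t<t'$, then $\vartheta>1$ and $y-x$ is positive of order $N^{2/3}$. The single integral in (4.2) can then be opened into the vertical line through $N\mathfrak c_n$. Therefore
$$\Big(\mathfrak c_n-\frac yN\Big)\widehat K=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Theta\frac{\psi(z)}{\tilde\psi(w)}\frac{dw\,dz}{w-z}-\frac{\mathbf 1_{t<t'}}{2\pi i}\int_{\mathfrak c_n+i\mathbb R}\frac{\psi(z)}{\tilde\psi(z)}\,dz .$$
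The prefactor on the left is $\ell_n+o(1)$, and $\ell_n|\kappa_n|=|\sigma_n|$.

In the double integral, the parts of the contours outside $\mathcal D$ contribute $O(e^{-cN})$, by Proposition 4.5. On the wedges, (4.3) gives
$$\frac{dz\,dw}{w-z}=\frac1{\kappa_nN^{1/3}}\,\frac{dZ\,dW}{Z-W}.$$
If $\kappa>0$, both $Z$ and $W$ run downward. If $\kappa<0$, then $Z$ runs downward and $W$ runs upward. With upward orientations the factor is thus $|\kappa_n|^{-1}N^{-1/3}$ in both cases. Lemma 4.3 and Proposition 4.5(4) give the first term of $\mathbf K$ by dominated convergence.

On the vertical line, (4.1) yields
$$|\psi/\tilde\psi|\le(1+cN^{-2/3}|Z|^2)^{-cN^{2/3}}\le C(1+|Z|^2)^{-1}.$$
Lemma 4.3 and dominated convergence give the second term. $\square$

### 4.5. Exact separation

**Proposition 4.7.** *Let $(t,a)$ depend on $n$, with $a\in\mathbb Z$, $\tau(t)\to\tau$ and $\xi(t,a)\to\xi_0\ge0$. Let $\mathcal N$ be the number of particles of $\lambda(t)$ to the right of $a$. Then*
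$$\limsup_{n\to\infty}\mathbb E(\mathcal N-r_n)^2\le Ce^{-2\xi_0},$$
*where $C$ depends only on $\tau$.*

*Proof.* We omit $t$ from the notation. By (2.1),
$$\frac{\varphi_{x-1/2}(z)}{\varphi_{x+1/2}(w)}=\frac1{w-z}\left(\frac{\varphi_{x-1/2}(z)}{\varphi_{x-1/2}(w)}-\frac{\varphi_{x+1/2}(z)}{\varphi_{x+1/2}(w)}\right).$$
Use this to sum $K(x,x)$ and $K(x,y)K(y,x)$ over $x,y>a$. Both sums are finite and telescope. The boundary terms beyond $\lambda_1$ vanish, since there $\varphi$ is entire. Evaluating the $z$-integrals by residues, we find
$$\mathbb E\mathcal N=\operatorname{Tr}\mathbf M,\qquad\operatorname{Var}\mathcal N=\operatorname{Tr}\mathbf M-\operatorname{Tr}\mathbf M^2 .$$
Here $\mathbf M$ is indexed by the particles $l,l'>a$ of $\lambda$, and
$$\mathbf M_{ll'}=\frac{\operatorname{Res}_l\varphi_a}{2\pi i}\oint\frac{dw}{\varphi_a(w)(w-l)(w-l')},$$
the integral being over a large circle.

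Shrink this circle to $N\Theta$. The function $1/\varphi_a$ has a simple zero at each particle $l>a$. So a pole is crossed only when $l=l'>N\mathfrak c$, and it contributes $1$. Thus $\mathbf M=\Pi+\mathbf E$, where $\Pi$ is a diagonal projection of rank $r_n$ and $\mathbf E$ is given by the integral over $N\Theta$. Consequently
$$\mathbb E(\mathcal N-r_n)^2=\operatorname{Tr}\mathbf E-2\operatorname{Tr}\Pi\mathbf E-\operatorname{Tr}\mathbf E^2+(\operatorname{Tr}\mathbf E)^2 .$$

Write the sums over particles as integrals again. With $\psi=\psi_{t,a}$,
$$\operatorname{Tr}\mathbf E=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Theta\frac{\psi(z)}{\psi(w)}\frac{dw\,dz}{(w-z)^2}.$$
The same formula with $\Gamma_+$ in place of $\Gamma$ gives $\operatorname{Tr}\Pi\mathbf E$. The trace of $\mathbf E^2$ is the analogous fourfold integral, with denominator $(w-z)(w-z')(w'-z)(w'-z')$. By Proposition 4.5(2), these three traces are bounded in absolute value by $J$, $J$ and $J^2$, where
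$$J=\kappa_n^2N^{2/3}\oint_\Gamma|\psi|\,|dz|\ \oint_\Theta|1/\psi|\,|dw| .$$
By Lemma 4.3 and Proposition 4.5,
$$J\longrightarrow\int_{\mathcal C}\big|e^{Z^3/3-\tau Z^2-\xi_0Z}\big|\,|dZ|\int_{-\mathcal C}\big|e^{-W^3/3+\tau W^2+\xi_0W}\big|\,|dW| .$$
Since $\operatorname{Re}Z\ge1$ and $\operatorname{Re}W\le-1$, the limit is at most $C(\tau)e^{-2\xi_0}$. $\square$

### 4.6. End of the proof of Theorem 2

*Convergence of the point processes.* Let $t_1,\dots,t_m$ satisfy $\tau(t_j)\to\tau_j$. Consider the numbers of particles of $\lambda(t_j)$ whose coordinate $\xi$ lies in given bounded intervals. Their joint factorial moments are sums of determinants of $\widehat K$, over a lattice of mesh $(|\sigma_n|N^{1/3})^{-1}$. By Proposition 4.6 they converge to those of the process with kernel $\mathbf K$. Hadamard's inequality shows that the limiting moments determine the law. Hence the counts converge jointly in distribution.

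*Identification of the rows.* Fix a large $\xi_0$. By Proposition 4.7, outside an event of probability at most $Ce^{-2\xi_0}+o(1)$, exactly $r_n$ particles lie to the right of the position with coordinate $\xi_0$, at each time $t_j$.

Suppose that this is the case, and list the particles with coordinate at most $\xi_0$ by decreasing coordinate. They come from the rows $r_n+1,r_n+2,\dots$ if $\sigma>0$, and from the rows $r_n,r_n-1,\dots$ if $\sigma<0$. The limiting process has infinitely many points, so $r_n\to\infty$ in the second case.

For $s<\xi_0$, the particle of row $\iota(i)$ therefore has coordinate greater than $s$ exactly when $(s,\xi_0]$ contains at least $i$ particles. Let $n\to\infty$ and then $\xi_0\to\infty$. This proves the theorem with $\lambda(t_j)$ in place of $\lambda[k_j]$.

*Return to discrete time.* Put $t_j^\pm=k_j/n\pm N^{-5/6}$. The variable $\nu(t)$ is binomial with standard deviation at most $N$, whereas $nN^{-5/6}=N^{7/6}$. Hence, with probability tending to one,
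$$\lambda(t_j^-)\subset\lambda[k_j]\subset\lambda(t_j^+)\qquad\text{for all }j.$$
The joint distribution function of the row lengths of the $\lambda[k_j]$ thus lies, up to $o(1)$, between those at the times $t_j^+$ and $t_j^-$. Replacing $k_j/n$ by $t_j^\pm$ changes the coordinates (2.4) by $O(N^{-1/2})$. So both bounds have the same limit, and Theorem 2 follows. $\square$

## 5. Proof of Theorem 3: Asymptotic independence

### 5.1. Contours for several points

We label the regular points by indices $e,f$ and use a common large $R$. For a row point, $\Gamma^e$ and $\Theta^e$ are the contours of Section 4.3. For a column point $\mathfrak c^e$, take the contours $\Gamma^*,\Theta^*$ of the row point $-\mathfrak c^e$ of $\lambda'$, and set
$$\Gamma^e=-\Theta^*,\qquad\Theta^e=-\Gamma^* .$$
In this case $\mathfrak c_n^e$ is the negative of the corresponding point for $\lambda'$. We write $\psi^e$ for $\varphi(N\,\cdot)$ normalized at $\mathfrak c_n^e$.

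Apart from their initial segments, the paths of Proposition 4.4 run in open sets and can be perturbed. We may thus assume that their endpoints other than $\pm R$ differ from each other and from all the $\mathfrak c^e$. We may also assume that, for $e\neq f$, the contours $\Gamma^e$ and $\Theta^f$ meet transversally, at finitely many nonreal points. We then choose the discs so small that $\overline{\mathcal D}{}^e$ meets no contour or disc attached to another point. The intersection points do not depend on $n$.

By Proposition 4.5 and Lemma 4.2, the following properties hold for points of both types.

**(P1)** $\Gamma^e$ winds once around the poles of $\psi^e$, and $\Theta^e$ winds once around its zeros.

**(P2)** $\Gamma^e$ crosses the real line downward at a point $p_e<\mathfrak b^e$ and upward at $R$. Its only other possible crossings are two opposite ones in $\overline{\mathcal D}{}^e$.

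**(P3)** On the real line outside $\overline{\mathcal D}{}^e$, the winding number of $\Theta^e$ is $1$ on an interval $(-R,p'_e)$ with $p'_e>\mathfrak b^e$, and $0$ elsewhere. Both $p_e$ and $p'_e$ stay away from $\mathfrak b^e$.

**(P4)** We have $\oint_{\Gamma^e}|\psi^e|\,|dz|=O(N^{-1/3})$ and $\oint_{\Theta^e}|1/\psi^e|\,|dw|=O(N^{-1/3})$. Both integrands are $O(e^{-cN})$ outside $\mathcal D^e$.

### 5.2. Decay of the off-diagonal blocks

Let $(t,x)$ lie in a window of $e$, and $(t',y)$ in a window of $f$. Extend the definition of $\widehat K$ by
$$\widehat K(t,x;t',y)=\frac{\varphi_{t',y-1/2}(N\mathfrak c^f_n)}{\varphi_{t,x-1/2}(N\mathfrak c^e_n)}\,K(t,x;t',y).$$

**Proposition 5.1.** *If $e\ne f$, then $\widehat K(t,x;t',y)=O(N^{-2/3})$ uniformly on windows.*

*Proof.* Let $\operatorname{ind}(z)$ be the winding number of $N\Theta^f$ around $z$. In (4.2), deform the $z$-circle to $N\Gamma^e$. For each fixed $z\notin N\Theta^f$, deform the $w$-circle to $N\Theta^f$. By (P1) and the residue theorem, $K=K_1+K_2$, where $K_1$ is the double integral over the new contours and
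$$2\pi i\,K_2=\oint_{N\Gamma^e}(1-\operatorname{ind}(z))H(z)\,dz-\mathbf 1_{t<t'}\oint H(z)\,dz .\tag{5.1}$$

*Step 1: The double integral.* The contribution of $K_1$ to $\widehat K$ is at most
$$C\oint_{\Gamma^e}\oint_{\Theta^f}\frac{|\psi^e(z)|}{|\psi^f(w)|}\frac{|dw|\,|dz|}{|w-z|}.$$
The crossings are transversal and lie outside the discs. So the singularity is integrable, and it occurs where the rest of the integrand is exponentially small. By (P4), the whole expression is $O(N^{-2/3})$.

*Step 2: The residue.* Consider the chain $\Lambda=(1-\operatorname{ind})\,N\Gamma^e$. Complex conjugation reverses its orientation, so its boundary has the form
$$\partial\Lambda=\sum_\zeta n_\zeta\big([\zeta]-[\bar\zeta]\big).$$
Here $\zeta$ runs over the points of $N\Gamma^e\cap N\Theta^f$ in the upper half-plane, and the integers $n_\zeta$ do not depend on $n$. We claim that
$$|K_2|\le CN\sum_\zeta|H(\zeta)|.\tag{5.2}$$
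This will finish the proof. Indeed, after conjugation $|H(\zeta)|$ becomes $O(N^{-1})\,|\psi^e(\zeta/N)/\psi^f(\zeta/N)|$, which is exponentially small by (P4).

*The case $x>y$.* By (4.1), $H$ is entire. The last term of (5.1) vanishes, and the first equals $\sum_\zeta n_\zeta\int_{\bar\zeta}^\zeta H$. On a vertical line, $|H|$ is nondecreasing in $|\operatorname{Im}z|$. Integrating along vertical segments gives (5.2).

*The case $x\le y$.* Now $\mathfrak b^e\le\mathfrak b^f$. By (P2) and (P3), $\operatorname{ind}=1$ at $Np_e$ and $\operatorname{ind}=0$ at $NR$. At the two possible crossings in $N\overline{\mathcal D}{}^e$, the function $\operatorname{ind}$ takes the same value. Hence the net number of upward crossings of the real line by $\Lambda$ is one, that is,
$$\sum_\zeta n_\zeta=1.\tag{5.3}$$
By (P3), all the real points of $\Lambda$ lie to the right of $y$. So $\Lambda$ is contained in the simply connected domain $\mathbb C\setminus(-\infty,y]$, where $H$ is holomorphic. Thus $\int_\Lambda H=\sum_\zeta n_\zeta\int_{\bar\zeta}^\zeta H$, with integrals taken in this domain.

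Suppose first that $x<y$. Then $H(z)=O(|z|^{-2})$ in vertical strips, and
$$\int_{\bar\zeta}^\zeta H=V-\int_\zeta^{\zeta+i\infty}H-\int_{\bar\zeta-i\infty}^{\bar\zeta}H ,$$
where $V$ is the integral of $H$ over an upward vertical line to the right of $y$. Close this line to the left if $\vartheta>1$, and to the right if $\vartheta\le1$. This gives $V=\mathbf 1_{t<t'}\oint H$. By (5.3), the terms $V$ cancel the last term of (5.1) exactly.

On the two remaining rays, $|\vartheta^z|$ is constant and every factor $|z-u|^{-1}$ in (4.1) decreases. Keeping two of these factors, and using that $\operatorname{Im}\zeta$ is of order $N$, we bound each integral by $CN|H(\zeta)|$. This proves (5.2).

Suppose finally that $x=y$. Then $\mathfrak b^e=\mathfrak b^f$, so $\mathfrak t^e\ne\mathfrak t^f$ by Lemma 2.2, and $\vartheta$ stays away from $1$. Here $H(z)=\vartheta^z/(z-x)$. Replace the vertical rays by horizontal ones, directed to the left if $\vartheta>1$ and to the right if $\vartheta<1$. The path from $\bar\zeta$ to $\zeta$, completed by these rays, contributes $\mathbf 1_{t<t'}\oint H$. The same cancellation takes place, and each ray contributes at most $C|H(\zeta)|$. $\square$

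### 5.3. End of the proof of Theorem 3

By Lemma 2.2, the windows of distinct regular points are disjoint for large $n$. Apply Proposition 4.1 to all the times involved. Record particles in the windows of row points, and holes in the windows of column points.

By the complementation principle [BOO, Appendix A.3], the resulting process is determinantal. Its kernel is $\widehat K$, with the rows indexed by hole sites replaced by the corresponding rows of $I-\widehat K$.

Multiply this kernel by $N^{1/3}$ and consider its blocks.

- The diagonal block of a row point converges, by Proposition 4.6.
- By Lemma 4.2, the diagonal block of a column point is the transpose of the corresponding block for $\lambda'$, up to a factor $1+o(1)$ in each entry. It converges as well.
- The off-diagonal blocks are $O(N^{-1/3})$, by Proposition 5.1.

Every rescaled correlation function therefore converges, locally uniformly, to the product of the limiting correlation functions of the separate points. As in Section 4.6, the counts converge jointly, and their limits at distinct points are independent.

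The identification of the rows in Section 4.6 uses only Proposition 4.7 and a union bound. The return to discrete time uses only that lengths increase with time, which holds for rows and for columns. Both arguments thus apply to all the points simultaneously, and Theorem 3 is proved. $\square$
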